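\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\be}{{\bf e}}
\newcommand{\bJ}{{\bf J}}
\begin{document}

\title{The Boltzmann equation for colored plasmons\\ in hot QCD plasma. Explicit scattering kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The plasmon-plasmon scattering amplitude of hard thermal loop theory is evaluated explicitly. For longitudinal plasmons the scattering probability is reduced to logarithms at arbitrary soft momenta. At momenta small compared with the plasma frequency the amplitude is found for all colors and polarizations. It is shown to obey a selection rule: two plasmons interact only in a color-symmetric state of total spin two. The corresponding interaction energy is non-negative, so that the envelope equation admits no Langmuir collapse. For this range of momenta a nonlinear Boltzmann equation for the color and polarization density matrix is derived, and all its states of zero entropy production are determined. The four-plasmon lifetime of the plasmon at rest, in a plasmon gas close to condensation, is obtained with its numerical coefficient. The channels with transverse quanta, omitted in earlier work, shorten it by a factor of about five.
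\end{abstract}

\section{Introduction}

For more than thirty years the soft excitations of a hot non-Abelian plasma have been described by the effective theory of hard thermal loops (HTL) [1, 2], or equivalently by the kinetic equations of Blaizot and Iancu [3]. The linear properties of these excitations are well understood. When the soft modes are strongly populated, their collisions with one another must also be taken into account, and a kinetic equation for the waves themselves is required. For an ordinary plasma such equations belong to the theory of weak turbulence [4]. We begin by recalling what is known for the gluon plasma.

A Hamiltonian for interacting plasmons was constructed by Metaxas and Nair [5]. Markov and Markova studied the scattering of plasmons by thermal particles, {\it the nonlinear Landau damping} [6], and then obtained the Boltzmann equation for the scattering of colorless longitudinal plasmons off each other [7]. They expressed the scattering probability through HTL vertices and propagators, and argued that the process matters most at small wavenumbers, towards which the nonlinear Landau damping drives the plasmons.

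Three questions were left open in [7]. The probability was not evaluated, not even at small wavenumbers, so that the lifetime was known only in order of magnitude. The probability contained two interfering scalar functions instead of one, and no interpretation of this was found. Finally, the color of the plasmons was not included.

In [8] the same authors extended the theory to collisions of any even number of colorless plasmons. They also proposed, from general arguments, a linearized equation for colored plasmons, noting that a transport theory for them was lacking. The colorless equation was rederived by Hamiltonian methods in [9]. The more recent papers [10] follow the evolution of color in the interaction of plasmons with hard test particles. To our knowledge, none of these works evaluates the plasmon-plasmon kernel or gives the nonlinear four-plasmon collision term for colored and polarized excitations.

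The present paper supplies both. The central result is Eq.\,(\ref{V}): at long wavelengths the full HTL amplitude reduces to a contact interaction acting only in the spin-two, color-symmetric channel. Several of the tools are borrowed. The angular integral (\ref{L}) is that of Frenkel and Taylor [2]. The description by an envelope is Zakharov's [11], and a repulsive envelope equation for a special configuration of a Yang-Mills field with a Higgs mass was found in [12]. The general form of matrix Boltzmann equations and of their $H$-theorem is known from the work of F\"urst, Mendl and Spohn on lattice models [13] (see also [14]). What is new here is the kernel and its consequences.

The paper is arranged in the following way. Section 2 fixes the notation. In section 3 the amplitude is derived in a form suited to evaluation, and in section 4 its gauge independence is checked. Section 5 gives the longitudinal probability at arbitrary momenta. Section 6 treats the long-wavelength limit. The kinetic equation is derived in section 7, and its equilibrium states are found in section 8. The lifetime is computed in section 9. The range of validity is discussed in section 10.

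\section{Preliminary comments}

We consider an $SU(N_c)$ gluon plasma at temperature $T$ in its rest frame $u^\mu=(1,{\bf 0})$, with metric $(+,-,-,-)$. The plasma frequency is denoted by $m$, so that $m^2=g^2N_cT^2/9$. For color vectors we write $(X\times Y)^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+gA_\mu\times$. Further, $(T^a)^{bc}=-if^{abc}$ and $d_A=N_c^2-1$. The symbol $\int_v$ is the average over the directions of $v^\mu=(1,{\bf v})$, $|{\bf v}|=1$. Quanta of both the longitudinal ($l$) and the transverse ($t$) branch will be called plasmons.

The starting point is the HTL system [3] with retarded boundary conditions,
\begin{equation}
D_\mu F^{\mu\nu}=3m^2\int_v v^\nu\,(W-A_0),\qquad (v\cdot D)W=\partial_0(v\cdot A).
\label{BI}
\end{equation}
Separating the linear part, we write it as $-E^{\nu\mu}A_\mu=S^\nu$, where
\begin{gather}
E^{\mu\nu}(k)=k^2g^{\mu\nu}-k^\mu k^\nu+3m^2\Big(\omega\int_v\frac{v^\mu v^\nu}{v\cdot k}-u^\mu u^\nu\Big),
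\label{E}\\
\begin{split}
S^\nu={}&3m^2\int_v v^\nu W_{nl}-g\,\partial_\mu(A^\mu\times A^\nu)\\
&-gA_\mu\times(\partial^\mu A^\nu-\partial^\nu A^\mu)-g^2A_\mu\times(A^\mu\times A^\nu),
\end{split}
\label{S}
\end{gather}
and $W_{nl}=-g\,(v\cdot\partial)^{-1}[(v\cdot A)\times W]$.

Let a conserved source have momentum $q=(\Omega,\bq)$, and put $x=\Omega/|\bq|$. In the Coulomb gauge it produces the field $A^0=\Delta_lS^0$, ${\bf A}=\Delta_t{\bf S}^\perp$, where $\perp$ refers to $\bq$ and
\begin{equation}
\begin{gathered}
\Delta_l^{-1}=\bq^2\varepsilon^l(q)=\bq^2+3m^2(1-F),\\
\Delta_t^{-1}=\bq^2-\Omega^2+\tfrac32m^2\,[\,x^2+(1-x^2)F\,],\\
F=\int_v\frac{\Omega}{v\cdot q+i0}=\frac x2\Big[\ln\Big|\frac{1+x}{1-x}\Big|-i\pi\theta(1-|x|)\Big].
\end{gathered}
\label{prop}
\end{equation}
Free waves satisfy $E(k)\epsilon=0$. Their momenta are timelike, so that $v\cdot k$ never vanishes. For $|\bk|\ll m$ the poles of (\ref{prop}) are at
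\begin{equation}
\omega^s_\bk\simeq m+\kappa\,\alpha_s\bk^2,\qquad \kappa=\frac{3}{10m},\qquad \alpha_l=1,\quad\alpha_t=2 .
\label{disp}
\end{equation}
The two branches meet at $\bk=0$. Processes such as $l+l\to l+t$ and $l+l\to t+t$ are therefore kinematically open, and we keep all polarizations.

\section{The interacting field to third order in the free fields}

Take a sum of three free waves $c_r\epsilon_r^\mu e^{-ik_r\cdot X}$, $r=1,2,3$, with color vectors $c_r$ and frequencies $\omega_r$ of either sign. Put $k_4=-k_1-k_2-k_3$ and let $\epsilon_4$ be a fourth polarization vector. We abbreviate
\[
a_r=v\cdot\epsilon_r,\quad d_r=v\cdot k_r,\quad q=k_1+k_2,\quad d_{12}=-d_{34}=v\cdot q+i0,
\]
\begin{equation}
\sigma_{rs}=\frac{a_ra_s}{d_{rs}}\Big(\frac{\omega_r}{d_r}-\frac{\omega_s}{d_s}\Big).
\label{sigma}
\end{equation}

In first order the second equation of (\ref{BI}) gives $W_r=\omega_ra_r/d_r$. In second order, for the coefficients of $(c_1\times c_2)\,e^{-iq\cdot X}$, it gives
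\begin{equation}
W_{12}=\frac{\Omega}{d_{12}}\,v\cdot A_{12}+ig\,\sigma_{12}.
\label{W12}
\end{equation}
The corresponding source (\ref{S}) equals $igJ_{12}$, where
\begin{equation}
\begin{gathered}
J_{12}^\nu=\Gamma^\nu(\epsilon_1,k_1;\epsilon_2,k_2)+3m^2\int_v v^\nu\sigma_{12},\\
\Gamma^\nu=(\epsilon_1\cdot\epsilon_2)(k_1-k_2)^\nu+[(k_1+2k_2)\cdot\epsilon_1]\,\epsilon_2^\nu-[(2k_1+k_2)\cdot\epsilon_2]\,\epsilon_1^\nu .
\end{gathered}
\label{J}
\end{equation}
This current is conserved (section 4). Hence $A_{12}^0=ig\Delta_lJ^0_{12}$ and ${\bf A}_{12}=ig\Delta_t\bJ_{12}^\perp$.

In third order we collect the coefficient of $c_3\times(c_1\times c_2)$. Since $v\cdot(k_1+k_2+k_3)=-d_4$,
\[
W_{nl}=\frac{ig}{d_4}\,[\,a_3W_{12}-(v\cdot A_{12})W_3\,].
\]
We insert (\ref{W12}) and use the identity
\[
\frac{a_3a_4}{d_4}\Big(\frac{\omega_3}{d_3}-\frac{\Omega}{d_{12}}\Big)=\sigma_{34},
\]
which follows from $q=-k_3-k_4$. This gives
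\[
a_4W_{nl}=-ig\,\sigma_{34}\,(v\cdot A_{12})-g^2a_3a_4\,\sigma_{12}/d_4 .
\]
The bare vertex obeys $\epsilon_4\cdot\Gamma(\epsilon_3,k_3;A,q)=-A\cdot\Gamma(\epsilon_3,k_3;\epsilon_4,k_4)$. Therefore all terms of $\epsilon_4\cdot S$ that contain $A_{12}$ add up to $-igJ_{34}\cdot A_{12}$. Including the last term of (\ref{S}), we obtain
\[
\epsilon_4\cdot S=g^2\,[\,c_3\times(c_1\times c_2)\,M(12|34)+\mbox{cyclic permutations of }1,2,3\,],
\]
\begin{equation}
\begin{split}
M(12|34)={}&(\epsilon_1\cdot\epsilon_4)(\epsilon_2\cdot\epsilon_3)-(\epsilon_1\cdot\epsilon_3)(\epsilon_2\cdot\epsilon_4)-3m^2\int_v\frac{a_3a_4\,\sigma_{12}}{d_4}\\
&+\Delta_l(q)\,J^0_{12}J^0_{34}-\Delta_t(q)\,\bJ^\perp_{12}\cdot\bJ^\perp_{34}.
\end{split}
\label{M}
\end{equation}
The function $M$ is antisymmetric in its first two arguments. The Jacobi identity then leaves two color structures:
\begin{equation}
\begin{gathered}
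\epsilon_4\cdot S=g^2\,[\,{\cal A}\;c_3\times(c_1\times c_2)+{\cal B}\;c_2\times(c_1\times c_3)\,],\\
{\cal A}=M(12|34)-M(23|14),\qquad {\cal B}=M(13|24)+M(23|14).
\end{gathered}
\label{AB}
\end{equation}
Through section 6, waves 2 and 3 are absorbed ($\omega_2,\omega_3>0$), and waves 1 and 4 are emitted ($\omega_1,\omega_4<0$). For longitudinal waves ${\cal A}$ and ${\cal B}$ are, up to normalization, the two scalar functions of [7].

\section{Gauge symmetry}

Gauge independence of the longitudinal amplitude was discussed in [6--8]. In the form (\ref{M}) it is easily checked for all polarizations. Contracting (\ref{J}) with $q$ and comparing with (\ref{E}), we find
\begin{equation}
q\cdot J_{12}=\epsilon_2\cdot E(k_1)\epsilon_1-\epsilon_1\cdot E(k_2)\epsilon_2=0 .
\label{ward}
\end{equation}
The same holds for $J_{34}$ when the fourth wave is on shell. Propagators in different linear gauges differ by terms proportional to $q^\mu$ or $q^\nu$, and these drop out between conserved currents.

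The replacement $\epsilon_r\to\epsilon_r+{\rm const}\cdot k_r$, $r=1,2,3$, is the linear part of a gauge transformation. The full transformation changes the third-order field by a gradient and by products of lower-order fields with the gauge function. These products have no pole on the mass shell of $k_4$. The amplitude (\ref{AB}) is the residue at that pole, modulo gradients, and is thus unchanged. For $r=4$ the same conclusion follows from $k_4\cdot S=0$.

A longitudinal wave may therefore be represented either by $\epsilon=u$ or by $\epsilon=u-k/\omega=(0,-\bk/\omega)$. We use the first choice in section 5 and the temporal gauge in section 6.

\section{The scattering probability at arbitrary soft momenta}

Let all four waves be longitudinal and set $\epsilon_r=u$. Then $a_r=1$, the first two terms of (\ref{M}) cancel, and $\Gamma^\nu=(0,\bk_1-\bk_2)$.

The average $\int_v$ of a function homogeneous of degree $-2$ in $v^\mu$ is Lorentz covariant. Passing to the rest frame of a timelike vector $k$, one finds [2]
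\begin{equation}
L(k,p)\equiv\int_v\frac{1}{(v\cdot k)(v\cdot p)}=\frac{1}{2\sqrt D}\ln\frac{k\cdot p+\sqrt D}{k\cdot p-\sqrt D},\qquad D=(k\cdot p)^2-k^2p^2 .
\label{L}
\end{equation}
For $p=q$ the branch is fixed by $\Omega\to\Omega+i0$.

For the same reason $\int_v v^\mu/[(v\cdot p_1)(v\cdot p_2)(v\cdot p_3)]$ is a four-vector. By reflection symmetry it lies in the span of $p_1,p_2,p_3$. Its product with $p_s$ is the integral (\ref{L}) of the other two vectors, which we call $L_s$. Its time component is therefore
\begin{equation}
I(p_1,p_2,p_3)=\sum_{r,s}p_r^0\,(G^{-1})_{rs}\,L_s,\qquad G_{rs}=p_r\cdot p_s .
\label{I}
\end{equation}

The charge density in (\ref{J}) is now
\begin{equation}
\rho_{12}\equiv J^0_{12}=3m^2\,[\,\omega_1L(k_1,q)-\omega_2L(k_2,q)\,].
\label{rho}
\end{equation}
The vector $\bJ_{12}$ lies in the plane of $\bk_1$ and $\bk_2$, so two projections determine it. One is $\bq\cdot\bJ_{12}=\Omega\rho_{12}$. For the other we use ${\bf v}\cdot\bk_1=\omega_1-d_1$, the relation $\int_vd_1\sigma_{12}=F(q)-F(k_2)$, and the dispersion law $3m^2F(k_2)=\bk_2^2+3m^2$. They give
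\[
\bk_1\cdot\bJ_{12}=\Delta_l^{-1}(q)-3\,\bk_1\cdot\bk_2+\omega_1\rho_{12}.
\]
Consequently $\bJ_{12}^\perp=\tau_{12}\,\bk_1^\perp/|\bk_1^\perp|^2$, where
\begin{equation}
\tau_{12}=\Delta_l^{-1}(q)-3\,\bk_1\cdot\bk_2+\Big(\omega_1-\Omega\,\frac{\bk_1\cdot\bq}{\bq^2}\Big)\rho_{12}.
\label{tau}
\end{equation}
The quantities $\rho_{34}$ and $\tau_{34}$ follow by the substitution $(k_1,k_2,q)\to(k_3,k_4,-q)$. We arrive at
\begin{equation}
\begin{split}
M(12|34)={}&-3m^2\,[\,\omega_1I(k_1,k_4,q)-\omega_2I(k_2,k_4,q)\,]+\Delta_l\,\rho_{12}\rho_{34}\\
&-\Delta_t\,\tau_{12}\tau_{34}\,\frac{\bk_1^\perp\cdot\bk_3^\perp}{|\bk_1^\perp|^2|\bk_3^\perp|^2}\,.
\end{split}
\label{Mll}
\end{equation}
Degenerate configurations, such as $\det G=0$, are understood as limits.

A wave with unit occupation has $|A_0|^2=Z=(\bk^2|\partial\varepsilon^l/\partial\omega|)^{-1}$. Summed over colors, each structure in (\ref{AB}) has square $N_c^2d_A$, and their product is $N_c^2d_A/2$. With a factor $1/2$ for identical final quanta, the probability for colorless longitudinal plasmons is
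\begin{equation}
w=\tfrac12\,g^4N_c^2\,Z_1Z_2Z_3Z_4\,\Big(\tfrac34|{\cal A}+{\cal B}|^2+\tfrac14|{\cal A}-{\cal B}|^2\Big).
\label{w}
\end{equation}
The bracket equals the combination $|{\cal A}|^2+|{\cal B}|^2+{\rm Re}\,{\cal AB}^*$ found in [7]. Written as in (\ref{w}), it is a sum over the color-symmetric and color-antisymmetric states of the colliding pair. Equations (\ref{L})--(\ref{w}) express the probability through elementary functions at all soft momenta.

\section{The long-wavelength limit of the HTL amplitude}

Now let the polarizations be arbitrary, $\epsilon_r=(0,\be_r)$ with real unit vectors $\be_r$, and write $(rs)=\be_r\cdot\be_s$. Suppose that $|\bk_r|\le K\ll m$. Then $\omega_r$ and $d_r$ equal $m+O(K)$ for $r=2,3$, and $-m+O(K)$ for $r=1,4$. The momenta cannot simply be set to zero, because $\sigma_{12}$ then takes the form $0/0$.

Consider first $M(12|34)$, assuming $|x|\le1/2$. From (\ref{sigma}) we have the exact decomposition
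\begin{equation}
\sigma_{12}=a_1a_2\Big(\frac{\omega_1}{d_1d_2}-\frac{1}{d_2}\,\frac{\Omega}{d_{12}}\Big).
\label{split}
\end{equation}
For a smooth function $f({\bf v})$, the average $\int_vf\,\Omega/d_{12}$ is $x$ times a principal value integral plus a residue. Both are bounded in terms of $f$ and its first derivatives, so the average is $O(x)$. Under the integral sign we may therefore put
\[
\sigma_{12}\to a_1a_2/m,\qquad \sigma_{34}\to-a_3a_4/m,
\]
with an error $m^{-1}O(K/m+|x|)$. To this accuracy the integral term of (\ref{M}) is
\[
3\int_va_1a_2a_3a_4=\tfrac15\,[\,(12)(34)+(13)(24)+(14)(23)\,].
\]
The charge density $J^0_{12}$ receives $2m\,(12)$ from the bare vertex and $m\,(12)$ from the hard particles. Thus
\[
J^0_{12}\to3m\,(12),\qquad J^0_{34}\to-3m\,(34),\qquad \Delta_l\to1/(3m^2),
\]
and the electric exchange contributes $-3\,(12)(34)$.

The spatial currents are $O(K+m|x|)$, since $\int_v{\bf v}\,a_1a_2=0$. By (\ref{prop}),
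\[
{\rm Re}\,\Delta_t^{-1}\ge\tfrac34\bq^2,\qquad |{\rm Im}\,\Delta_t^{-1}|\ge\tfrac{9\pi}{16}\,m^2|x| .
\]
The magnetic exchange and all the errors above are therefore $O(\eta(q))$, where
\begin{equation}
\eta(q)=\frac Km+|x|+\frac{K^2}{\bq^2+m^2|x|}\,.
\label{eta}
\end{equation}
Adding the bare quartic term, we obtain
\begin{equation}
M(12|34)=-\tfrac{14}5(12)(34)-\tfrac45(13)(24)+\tfrac65(14)(23)+O(\eta).
\label{Mt}
\end{equation}
The function $M(13|24)$ follows by the exchange $2\leftrightarrow3$.

In $M(23|14)$ the virtual quantum has $\Omega\simeq2m$, and no denominator $d$ is small. Here $\sigma_{23}$ and $\sigma_{14}$ are $O(K/m^2)$, the spatial currents are $O(K)$, and $\Delta_t\simeq-1/(3m^2)$. The pole of $\Delta_l\simeq4/(3\bq^2)$ is cancelled, because $J^0=\bq\cdot\bJ/\Omega$ by (\ref{ward}). Only the bare quartic term survives:
\begin{equation}
M(23|14)=(13)(24)-(12)(34)+O(K/m).
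\label{Ms}
\end{equation}
Substitution of (\ref{Mt}) and (\ref{Ms}) into (\ref{AB}) gives
\begin{equation}
\begin{gathered}
{\cal A}=-\tfrac35\,{\cal P}+O(\eta(k_1+k_2)),\qquad {\cal B}=-\tfrac35\,{\cal P}+O(\eta(k_1+k_3)),\\
{\cal P}=3\,(12)(34)+3\,(13)(24)-2\,(14)(23).
\end{gathered}
\label{P}
\end{equation}

In a generic collision $|\bq|\sim K$ and, by (\ref{disp}), $|\Omega|\sim K^2/m$. Then $\eta\sim K/m$. In particular the magnetic exchange is removed by dynamical screening, except in collisions with almost no energy transfer.

Two cancellations have occurred in (\ref{P}). First, ${\cal A}={\cal B}$, so the color-antisymmetric channel in (\ref{w}) is absent. Second, the coefficients in ${\cal P}$ are exactly those of $6\,\Pi$, where
\[
\Pi_{ij,kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}
\]
projects a pair of vectors on total spin two. The spin-zero channel is thus absent as well. Neither cancellation takes place for the bare quartic vertex alone.

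The color factor in (\ref{AB}) is now
\[
f^{b_4b_3e}f^{eb_1b_2}+f^{b_4b_2e}f^{eb_1b_3}=-2\,C^{b_4b_1,b_3b_2},\qquad C=(T^e\otimes T^e)\,P_{\rm sym},
\]
where $P_{\rm sym}$ projects on color-symmetric pairs. Each external wave carries a factor $(2m)^{-1/2}$. The normalized amplitude is therefore $g^2(2m)^{-2}\cdot\frac35\cdot6\,\Pi\otimes2C$. Denoting it by $2V$, we have our main result:
\begin{equation}
\boxed{\;V=\lambda\;\Pi\otimes C,\qquad \lambda=\frac{9g^2}{10\,m^2}\;}
\label{V}
\end{equation}

On a representation with Casimir $C_R$ one has $T^e\otimes T^e=C_R/2-N_c$. The eigenvalues of $C$ on symmetric pairs are thus $-N_c$, $-N_c/2$, $1$ and $-1$. Their multiplicities are $1$, $d_A$, $N_c^2(N_c-1)(N_c+3)/4$ and $N_c^2(N_c+1)(N_c-3)/4$. For $N_c=2$ only the first and third occur. For every $N_c$,
\begin{equation}
\tr C=\tfrac12N_cd_A,\qquad\tr C^2=\tfrac34N_c^2d_A,\qquad\tr C^3=-\tfrac18N_c^3d_A .
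\label{traces}
\end{equation}
For colorless plasmons of any polarizations the probability becomes a single square,
\begin{equation}
w=\frac{27}{800}\,\frac{g^4N_c^2}{m^4}\,{\cal P}^2 .
\label{w0}
\end{equation}
The case studied in [7] corresponds to $\be_r=\bk_r/|\bk_r|$.

These results can be tested against the gauge of section 5. Take a head-on collision of longitudinal plasmons, $\pm\bk\to\pm\bk'$, and put $y=\bk^2/\omega^2$, $c=\cos(\bk,\bk')$. Here $\Omega=0$, so the magnetic exchange must be kept. With $\epsilon_r=u$, expansion through order $y^2$ gives $M(23|14)=-4cy$ and
\[
M(12|34)=-4cy-\Big[\frac{1+6c+17c^2}{5}+\frac{(1+c)(1+2c)^2}{25(1-c)}\Big]y^2,
\]
the last fraction being the magnetic term. In the temporal gauge ${\cal P}=6c^2-2$, and (\ref{J}) gives $\bJ^\perp_{12}=\bJ^\perp_{34}=\frac35(2-c)(\bk+\bk')$ at leading order. Rescaling the polarization vectors to length $\sqrt y$, we get
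\[
{\cal A}=-\Big[\frac35(6c^2-2)+\frac{9(1+c)(2-c)^2}{25(1-c)}\Big]y^2 .
\]
The two square brackets are identically equal, as section 4 requires.

\section{The kinetic equation for colored plasmons}

Put ${\bf A}^a=(2m)^{-1/2}(\boldsymbol\psi^ae^{-imt}+{\rm c.c.})$ with a slowly varying envelope $\boldsymbol\psi$. Near $\omega=m$ the field equation for the branch $s$ is $(\partial_t^2+\omega_s^2){\bf A}={\bf S}$. The estimates of section 6 remain valid if the frequencies are detuned by $O(K^2/m)$. The only change is that (\ref{ward}) acquires a right-hand side $O(K^2)$, which adds $O(K^4/m^2\bq^2)$ to (\ref{Ms}). At cubic order and for $K/m\to0$, the envelope therefore obeys $i\partial_t\psi=\delta H/\delta\psi^*$ with
\begin{equation}
H=\int d{\bf x}\,\Big[\kappa\,|{\rm div}\,\boldsymbol\psi|^2+2\kappa\,|{\rm rot}\,\boldsymbol\psi|^2+\tfrac12\,(\psi\otimes\psi)^\dagger\,V\,(\psi\otimes\psi)\Big].
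\label{H}
\end{equation}

Although $C$ has eigenvalues of both signs, the last term has a definite sign. Introduce the color vectors $Q_{ij}=i\psi_i^*\times\psi_j=Q'_{ij}+iQ''_{ij}$, where $Q'$ is real and symmetric in $i,j$, and $Q''$ is real and antisymmetric. The interaction energy density is
\[
\frac{\lambda}{12}\,[\,3Q_{ii}\cdot Q_{jj}+3Q_{ij}\cdot Q_{ji}-2Q_{ij}\cdot Q_{ij}\,]
=\frac{\lambda}{12}\,[\,3(Q'_{ii})^2+Q'_{ij}\cdot Q'_{ij}+5\,Q''_{ij}\cdot Q''_{ij}\,]\ge0 .
\]
Conservation of $H$ then gives $\int|\nabla\psi|^2d{\bf x}\le H/\kappa$ at all times. The envelope equation thus has no analogue of the collapse of Langmuir waves in an electron-ion plasma [11].

We turn to the statistical description. From now on a label $r$ stands for a momentum $\bk_r$ and a branch $s_r$, with positive frequency $\omega_r$, and the colliding pairs are $(1,2)$ and $(3,4)$. We write $\int_r=\sum_{s_r}\int d\bk_r/(2\pi)^3$. Let $P_r$ be the longitudinal or transverse projector, $b_r=P_r\psi_{\bk_r}$, and
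\[
V_{12,34}=(P_1\otimes P_2)\,V\,(P_3\otimes P_4)=V_{34,12}^\dagger .
\]
The number density is defined by $\langle b_1b_{1'}^\dagger\rangle=(2\pi)^3\delta(\bk_1-\bk_1')\,n_1$. It is a Hermitian matrix of size $d_A$ for $s=l$ and $2d_A$ for $s=t$. For any family of matrices $X_r$ we put
\[
X^\otimes_{12}=X_1\otimes X_2,\qquad X^\oplus_{12}=X_1\otimes1+1\otimes X_2,
\]
and $\tr_2$ denotes the trace over the second factor.

As in [4, 7], we use the random-phase approximation: the state is nearly Gaussian, and the sixth-order cumulant is neglected. The equation of motion gives
\begin{equation}
i\partial_tn_1=[h_1,n_1]+\int_{234}(2\pi)^3\delta(\bk_1+\bk_2-\bk_3-\bk_4)\,\tr_2\,(V_{12,34}\,\Xi-{\rm h.c.}).
\label{first}
\end{equation}
Here $\Xi$ is the connected part of $\langle(b_3\otimes b_4)(b_1\otimes b_2)^\dagger\rangle$, with the momentum delta function removed. The two disconnected pairings produce
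\begin{equation}
h_1=2\int_2\tr_2\,[\,V_{12,12}\,(1\otimes n_2)\,].
\label{h}
\end{equation}

In the equation for $\Xi$ each of the four amplitudes is differentiated in turn. For example, $\partial_tb_3$ produces a factor $Vb^*bb$. In a connected term $b^*$ must pair with $b_4$, while $bb$ pairs with $b_1^*b_2^*$ in two ways. This gives $2(1\otimes n_4)V_{34,12}\,n^\otimes_{12}$. Summing the four contributions, we find
\[
(i\partial_t+\Delta\omega)\,\Xi=2\,[\,n^\oplus_{34}V_{34,12}\,n^\otimes_{12}-n^\otimes_{34}V_{34,12}\,n^\oplus_{12}\,],\qquad\Delta\omega=\omega_1+\omega_2-\omega_3-\omega_4 .
\]
For slowly varying $n_r$, the solution is the right-hand side divided by $\Delta\omega+i0$. We substitute it into (\ref{first}).

The principal value part gives terms $\tr_2[U,n^\otimes_{12}]$ and $\tr_2[U,n^\oplus_{12}]$ with Hermitian $U$. Each is a commutator of $n_1$ with a Hermitian matrix, so it only corrects $h_1$ at order $\lambda^2$. Correlations between the two branches at the same $\bk$ oscillate with frequency $\kappa\bk^2$. For weak nonlinearity they are removed by a unitary rotation close to unity, which again corrects $h_1$ at order $\lambda^2$. The delta function part is the collision term. Restoring the drift term of a weakly inhomogeneous state, we obtain
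\begin{equation}
\frac{\partial n_1}{\partial t}+\frac{\partial\omega_1}{\partial\bk_1}\cdot\frac{\partial n_1}{\partial{\bf x}}+i\,[h_1,n_1]={\rm St}_1,
\label{kin}
\end{equation}
\begin{equation}
{\rm St}_1=\int d{\cal T}\;\tr_2\Big(\{n^\oplus_{12},\,V_{12,34}\,n^\otimes_{34}V_{34,12}\}-\{n^\otimes_{12},\,V_{12,34}\,n^\oplus_{34}V_{34,12}\}\Big).
\label{St}
\end{equation}
The braces denote the anticommutator, and $\int d{\cal T}=\int_{234}(2\pi)^4\delta^{(4)}(k_1+k_2-k_3-k_4)$.

Together with (\ref{V}), this is the required Boltzmann equation. The commutator describes the precession of the color and polarization of a plasmon in the field of the others. If we put $n^l=N^l_\bk\cdot1$ and discard the transverse branch, then (\ref{St}) reduces, by (\ref{traces}), to the equation of [7] with the probability (\ref{w0}).

In [7] one of the four terms of the collision integral was calculated, and the others were restored by detailed balance. Here all four are derived. This is possible because $V$ is Hermitian. The anti-Hermitian part of the amplitude, which describes the nonlinear Landau damping, is contained in the remainder $O(\eta)$.

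\section{Conservation laws and equilibrium states}

We call a family of Hermitian matrices $B_r$, continuous for $\bk_r\ne0$, {\it a collision invariant} if
\begin{equation}
B^\oplus_{12}\,V_{12,34}=V_{12,34}\,B^\oplus_{34}
\label{inv}
\end{equation}
whenever momentum and the energy (\ref{disp}) are conserved. For such a family $\int_1\tr(B_1{\rm St}_1)=0$. Indeed, by the symmetry $1\leftrightarrow2$ we may replace $B_1$ by $B^\oplus_{12}/2$. After the exchange $(12)\leftrightarrow(34)$ in the second term of (\ref{St}), the two terms cancel by (\ref{inv}).

Now let the matrices $n_r$ be positive definite, with eigenvalues $\nu_r$. The commutator in (\ref{kin}) does not change the entropy $\int_1\ln\det n_1$. Writing (\ref{St}) in the eigenbases of the $n_r$ and symmetrizing as before, we find the entropy production
\begin{equation}
\int_1\tr\,(n_1^{-1}{\rm St}_1)=\frac12\int_1\!\int\! d{\cal T}\sum|V_{12,34}|^2\,\nu_1\nu_2\nu_3\nu_4\Big(\frac1{\nu_1}+\frac1{\nu_2}-\frac1{\nu_3}-\frac1{\nu_4}\Big)^2\ge0,
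\label{Hth}
\end{equation}
where the sum runs over matrix elements in these bases. The integrand vanishes identically if and only if $n_r^{-1}$ is a collision invariant.

Since $V$ annihilates many two-plasmon states, one might expect accidental conservation laws. We show in four steps that there are none.

{\it (i) Longitudinal forward scattering.} For four longitudinal waves with $3=1$ and $4=2$ we have
\[
V_{12,12}=\tfrac\lambda6\,[\,3+\cos^2(\bk_1,\bk_2)\,]\,C .
\]
Hence $B^\oplus_{12}$ commutes with $C$. The kernel of $C$ is exactly the antisymmetric subspace, so $B^\oplus_{12}$ commutes with the interchange of the two factors. This means that $(B_1-B_2)\otimes1=1\otimes(B_1-B_2)$, so $B_1-B_2$ is a multiple of unity. Therefore $B^l(\bk)=\beta^l(\bk)+X$, where $\beta^l$ is a scalar and $X$ is a constant traceless matrix with $[X^\oplus,C]=0$.

{\it (ii) The matrix $X$.} The singlet eigenvalue $-N_c$ of $C$ is simple, so $\delta^{ab}$ is an eigenvector of $X^\oplus$. Thus $X+X^T$ is a multiple of unity, and it vanishes because $X$ is traceless. Consequently $e^{i\theta X}$ is a real rotation of color space.

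For real color vectors $\xi,\zeta$ we have $(\xi\otimes\xi)^TC\,(\zeta\otimes\zeta)=-|\xi\times\zeta|^2$, so the rotation preserves $|\xi\times\zeta|^2$. The tensor $f^{abe}f^{cde}$ has the symmetries of a curvature tensor and is determined by these values. It is therefore preserved too. Viewed as an operator on antisymmetric matrices, its range is the span of the $T^e$. It follows that $i[X,\,\cdot\,]$ is a derivation of the color algebra. Every derivation of a simple Lie algebra is inner, so $X-\gamma^eT^e$ commutes with all $T^a$ for some real $\gamma^e$. By Schur's lemma $X=\gamma^eT^e$.

{\it (iii) Mixed forward scattering.} Let $1=3$ be longitudinal, with direction $\hat\bk$, and let $2=4$ be transverse. Then
\[
V_{12,12}=\tfrac\lambda6\;C\otimes\pi,\qquad\pi=P_2\,(3+\hat\bk\hat\bk^T)\,P_2 .
\]
For $Y=B^t(\bk_2)-X$, condition (\ref{inv}) reads $[1\otimes Y,\,C\otimes\pi]=0$. The trace of $C$ over the first factor is $N_c/2$ times unity. Hence $Y$ commutes with $\pi$ for every $\hat\bk$. These matrices generate all $2\times2$ matrices, so $Y$ acts on color alone. Then $1\otimes Y$ commutes with $C$, and as in step (i) $Y$ is a scalar, $\beta^t(\bk_2)$.

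{\it (iv) The scalar parts.} By (\ref{inv}), the sum of the $\beta$'s is conserved in each collision with $V_{12,34}\neq0$. For longitudinal waves the final states form a sphere. On it ${\cal P}\,|\bk_3||\bk_4|$ is a polynomial that is nonzero at the forward point, and hence on a dense set. So $\beta^l$ is conserved in all elastic collisions of equal masses. By the classical theorem [15], a measurable function with this property is a linear combination of $1$, $\bk$ and $\bk^2$. Thus $\beta^l=\beta_0+{\bf b}\cdot\bk+\beta_1\omega^l_\bk$.

Put $\chi=\beta^t-\beta_0-{\bf b}\cdot\bk-\beta_1\omega^t_\bk$. The process
\[
l(\bk)+t(\bk')\to l(\bk+\bq)+t(\bk'-\bq),\qquad\bk=2\bk'-\tfrac32\bq,
\]
conserves energy. By step (iii) its amplitude is nonzero for small $\bq$. Hence $\chi$ is locally constant, and therefore constant. Finally, consider $l(\bk)+l(-\bk)\to t(\bk')+t(-\bk')$ with $\bk'\perp\bk$, $\bk'^2=\bk^2/2$, and all polarizations along $\bk$. It has $|{\cal P}|=4$, which forces $\chi=0$.

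We have shown that every collision invariant has the form
\[
B=\beta_0+{\bf b}\cdot\bk+\beta_1\omega^s_\bk+\gamma^eT^e .
\]
The converse follows from the color invariance of $V$. The additive conserved quantities are thus the total number of plasmons, momentum, energy and color charge, and no others. Apart from the limiting case $\beta_1=0$, the continuous positive states without entropy production are
\begin{equation}
n^s_\bk=T^*\,[\,\omega^s_\bk-{\bf U}\cdot\bk-\mu-\mu^eT^e\,]^{-1},
\label{RJ}
\end{equation}
with the same parameters on both branches. These states do not precess. Indeed $h_1$, defined with any color-independent cutoff, is invariant under the rotations generated by $\mu^eT^e$, and so commutes with $n_1$.

\section{Lifetime of the plasmon at rest}

Let us linearize (\ref{St}) about the colorless equilibrium $N_r=T^*/(\omega_r-\mu)$, setting $n_r=N_r+N_r^2{\cal W}_r$. Since $n^\oplus=n^\otimes(n^{-1})^\oplus$, we find
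\[
{\rm St}_1=-\int d{\cal T}\,N_1N_2N_3N_4\,\tr_2\big(\{{\cal W}^\oplus_{12},V_{12,34}V_{34,12}\}-2V_{12,34}{\cal W}^\oplus_{34}V_{34,12}\big).
\]
For an unpolarized colorless perturbation the integrand is proportional to $w\,({\cal W}_1+{\cal W}_2-{\cal W}_3-{\cal W}_4)$.

For an unpolarized color perturbation ${\cal W}_r={\cal W}_r^eT^e$ the weights change. That of ${\cal W}_2$ is $\tr C^3/(N_c\tr C^2)=-1/6$. Those of ${\cal W}_3$ and ${\cal W}_4$ are equal, and the four weights sum to zero by conservation of color. The combination therefore becomes
\begin{equation}
{\cal W}^e_1-\tfrac16\,{\cal W}^e_2-\tfrac5{12}\,({\cal W}^e_3+{\cal W}^e_4)
\end{equation}
for every $N_c$.

In both cases the coefficient of ${\cal W}_1$ defines the lifetime, as in [7]:
\begin{equation}
\frac1{\tau(\bk_1)}=\int d{\cal T}\sum_{\rm pol}w\,\frac{N_2N_3N_4}{N_1}\,.
\label{life}
\end{equation}
We compute it for $\bk_1\to0$ in a gas close to condensation, $m-\mu=\kappa k_0^2$ with $k_0\ll m$. The integral is then dominated by momenta of order $k_0$, where (\ref{w0}) applies.

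In this limit $\bk_2=\bk_3+\bk_4$. We parametrize the energies by
\[
\alpha_2\bk_2^2=k_0^2\,{\cal E},\qquad\alpha_3\bk_3^2=k_0^2\,z{\cal E},\qquad\alpha_4\bk_4^2=k_0^2\,(1-z){\cal E}.
\]
Integration over the angles gives
\[
d\bk_3\,d\bk_4\,\delta(\Delta\omega)\to\frac{\pi^2k_0^4}{\kappa\,\alpha_2\alpha_3\alpha_4}\,{\cal E}\,d{\cal E}\,dz .
\]
The shape of the momentum triangle depends only on $z$. The integral over ${\cal E}$ is elementary:
\begin{equation}
R(z)=\int_0^\infty\!\!\frac{{\cal E}\,d{\cal E}}{(1+{\cal E})(1+z{\cal E})(1+(1-z){\cal E})}=\frac1{2z-1}\Big[\frac{\ln z}{1-z}-\frac{\ln(1-z)}z\Big].
\end{equation}
In the variables $\xi=z{\cal E}$ and $(1-z){\cal E}$ one also finds
\[
\int_0^1R\,dz=\int_0^\infty\frac{\ln(1+\xi)}{\xi(1+\xi)}\,d\xi=\frac{\pi^2}6 .
\]

By isotropy we may average over the three polarizations of the plasmon at rest. The sum of ${\cal P}^2$ over all four polarizations is
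\[
\Phi=9\tr(P_2P_3)\tr P_4+9\tr(P_2P_4)\tr P_3+4\tr(P_3P_4)\tr P_2-6\tr(P_2P_3P_4).
\]
It is expressed through the cosines $c_{rs}$ between the momenta. Since these are coplanar, $2c_{23}c_{24}c_{34}=c_{23}^2+c_{24}^2+c_{34}^2-1$. The open channels $(s_2;s_3s_4)$ are the following:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc|c|c}
 &c_{23}^2&c_{24}^2&c_{34}^2&\Phi&\mbox{weight}\\ \hline
(l;ll)&z&1-z&0&9&1\\
(t;tt)&z&1-z&0&56&\frac18\\
(l;lt)&\frac{(1+3z)^2}{16z}&\frac{9(1-z)}8&\frac{1-z}{8z}&9+\frac{13}{16z}+\frac{243z}{16}&1\\
(t;tl)&\frac{(3z-1)^2}{4z}&\frac{9(1-z)}8&\frac{1-z}{8z}&\frac{27}4+\frac7{8z}+\frac{243z}8&\frac12\\
(t;ll)&\frac{(4z-1)^2}{8z}&\frac{(3-4z)^2}{8(1-z)}&\frac1{16z(1-z)}&15-\frac7{16z(1-z)}&\frac12
\end{array}
\]
The weight is $1/(\alpha_2\alpha_3\alpha_4)$, doubled when $s_3\ne s_4$. The range of $z$ is fixed by $c_{34}^2\le1$. The channel $(l;tt)$ requires $\bk_3=\bk_4$ and does not contribute.

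Let $\Lambda$ be the weighted sum of the integrals $\int\Phi R\,dz$. With $z_\pm=(2\pm\sqrt3)/4$, it equals
\begin{equation}
\Lambda=\frac{8\pi^2}3+\int_{1/9}^1\!R\,\Big(\frac{99}8+\frac5{4z}+\frac{243z}8\Big)dz+\frac12\int_{z_-}^{z_+}\!R\,\Big(15-\frac7{16z(1-z)}\Big)dz .
\end{equation}
The three terms are approximately $26.3$, $45.5$ and $7.6$. Collecting the constants from (\ref{w0}) and (\ref{life}), we obtain
\begin{equation}
\frac1{\tau(0)}=\frac{5\Lambda}{384\pi^3}\,\frac{g^4N_c^2T^{*2}}m\approx0.10\;g^3N_c^{3/2}\,\frac{T^{*2}}T\,,
\label{tau0}
\end{equation}
independently of $k_0$. The purely longitudinal process considered in [7] contributes $3\pi^2/2$ to $\Lambda$, that is
\begin{equation}
\frac1{\tau_{ll}(0)}=\frac{15}{256\pi}\;g^3N_c^{3/2}\,\frac{T^{*2}}T\,.
\end{equation}
For $T^*=T$ this agrees with the order $g^3T$ estimated in [7]. It is, however, only about $19\%$ of (\ref{tau0}). The transverse branch cannot be omitted at long wavelengths.

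\section{Conclusion}

We have reduced the longitudinal plasmon-plasmon probability to elementary functions and found the long-wavelength amplitude (\ref{V}) for all colors and polarizations. The two scalar functions of [7] describe the two color symmetries of the colliding pair, and only the symmetric one survives in this limit. The explicit kernel has led to the nonlinear equation (\ref{kin}) for colored plasmons, to the complete list of its collision invariants, and to the lifetime (\ref{tau0}).

The results have different status. Sections 3--6 use only the tree-level HTL equations. Section 7 adds the truncation at cubic order and the random-phase closure, which are the usual approximations of weak turbulence and are not proved here. Sections 8 and 9 are consequences of (\ref{St}).

The range in which (\ref{St}) dominates can be estimated in order of magnitude. Let plasmons of density $\bar n$ per color occupy momenta of order $K$, and put $\delta=g^2N_c\bar n/(mK^2)$. The four-plasmon rate is of order $\delta^2K^2/m$. The nonlinear Landau damping is linear in the remainder of (\ref{P}), and has a rate of order $\delta K^3/m^2$. The thermal damping rate is of order $g^2N_cT$ [16]. Four-plasmon scattering is therefore both weak and dominant when
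\[
\max\Big(\frac Km,\;\frac{(g^2N_cTm)^{1/2}}K\Big)\ll\delta\ll1 .
\]
At weak coupling this range exists for $g^{1/2}m\ll K\ll m$, which lies above the ultrasoft scale $g^2T$. The rate (\ref{tau0}) is the four-plasmon part of the width, and the two damping rates must be added to it.

The limit (\ref{P}) is not uniform at vanishing energy or momentum transfer. By (\ref{eta}), nearly static magnetic exchange is estimated to correct the collision rate by a relative amount $K/m$, multiplied by the infrared logarithm familiar from the damping of moving particles [17]. The forward amplitude in (\ref{h}) is the limit $x\to0$, which is appropriate to a slowly modulated state.

Two problems remain open. We have not evaluated the lifetime for $\mu=0$, where momenta of order $m$ dominate, although section 5 makes the longitudinal integrand explicit. Nor have we derived a matrix kinetic equation for $K\sim m$. There the anti-Hermitian part of the amplitude is not small, and four-plasmon scattering must be treated together with the nonlinear Landau damping.

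\end{document}
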